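\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\K{\mathcal K}
\def\LL{\mathcal L}
\def\F{\mathcal F}
\def\D{\mathcal D}
\def\Nb{\overline{N}}
\def\done{\hfill$\Box$\vspace{.1in}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definitions}[section]

\begin{document}

\title{Powers of derivatives of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $f$ is a transcendental meromorphic function in the plane, $a \neq 0$, $k \geq 1$ and $n \geq 2$, then
$f + a(f^{(k)})^n$ takes every finite value infinitely often. This settles the outstanding case $n=2$, $k \geq 2$. It is
deduced from a theorem of Tumura--Clunie type in which the leading term is a power of a derivative.
MSC 2020: 30D35, 34M05.
\end{abstract}

\section{Introduction}\label{intro}

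Hayman \cite{Hay59} showed that $f' + af^n$ has no finite Picard value when $f$ is transcendental and meromorphic in the plane,
$a \neq 0$ and $n \geq 5$. With the roles of $f$ and $f'$ interchanged, the following holds.

\begin{thm}[\cite{FZ,Ye}]\label{thmA}
Let $f$ be a transcendental meromorphic function in the plane, let $a \in \C \setminus \{0\}$ and let $n \geq 2$ be an integer.
Then $f + a(f')^n$ takes every finite value infinitely often.
\end{thm}
Ye \cite{Ye} proved this for $n \geq 3$ and asked about $n=2$, a question answered by Fang and Zalcman \cite{FZ}.
For $f + a(f^{(k)})^n$ the same conclusion was obtained by Xu, Wu and Liao \cite{XWL} when $n \geq k+1$, and is given
by Datt, Li and Rani \cite[Theorem 1.4]{DLR} when $n \geq 3$. For $n=2$ it is known if $f$ has no zeros, by a result of Li quoted as
Theorem E in \cite{DLR}. Ye's question for higher derivatives, that is, the case $n=2$, $k \geq 2$ with no further
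hypothesis on $f$, appears to have remained open. The first theorem settles it.

The notation is that of \cite{Hay64}. Here $S(r,f)$ denotes a term which is $o(T(r,f))$ as $r \to \infty$ outside a set of finite logarithmic
measure, and a meromorphic function $b$ is called small if $T(r,b) = S(r,f)$.

\begin{thm}\label{thm1}
Let $k \geq 1$ and $n \geq 2$ be integers, let $f$ be a transcendental meromorphic function in the plane, and let $a, b \in \C$ with $a \neq 0$.
Then $\Psi = f + a(f^{(k)})^n - b$ does not vanish identically, and $\Nb(r, 1/\Psi) \neq S(r,f)$. In particular, $\Psi$ has
infinitely many zeros. If $n \geq 3$ then the same is true for all small functions $a \not\equiv 0$ and $b$.
\end{thm}
The function $e^z$ shows that $n=1$ cannot be allowed. The last assertion fails for $n=2$, since $2 \lambda^k = 1$ gives
$$
f(z) = 2e^{\lambda z} - 1 - \frac{z^k}{k!}, \quad f(z) + f^{(k)}(z)^2 + \frac{z^k}{k!} = e^{2 \lambda z} .
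$$
For $k \geq 2$ it is possible to treat every polynomial in $f$ and $f^{(k)}$ whose part of highest degree is a power of $f^{(k)}$, and to
find all the exceptions.

\begin{thm}\label{thm2}
Let $k, n \geq 2$ be integers. Let $P \in \C[X,Y]$ be such that $P(X,Y) - Y^n$ has total degree less than $n$, and
$P$ is not of the form $(Y+c)^n$. Let $f$ be a transcendental meromorphic function in the plane. Then $F = P(f, f^{(k)}) \not\equiv 0$, and
$\Nb(r, 1/F) = S(r,f)$ if and only if there are constants $\gamma$, $C \neq 0$ and $\lambda \neq 0$ with
\begin{equation}\label{except}
f(z) = \gamma + Ce^{\lambda z}, \quad P(\gamma + X, \lambda^k X) \equiv (\lambda^k X)^n .
\end{equation}
\end{thm}
This is false for $k=1$: if $f(z) = \tanh z$ then $(f')^3 + f' + f^2 - 1 = (f')^3$ has no zeros.

Both results depend on a version of the Tumura--Clunie theorem. A differential polynomial is a finite sum of terms
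$b\, w^{i_0} (w')^{i_1} \cdots (w^{(m)})^{i_m}$, with distinct systems of exponents and meromorphic coefficients $b \not\equiv 0$. Such a term has degree
$\sum i_j$ and weight $\sum (j+1) i_j$. If exactly one term has the highest degree, it will be called dominant.

\begin{thm}\label{thm3}
Let $k \geq 1$ and $n \geq 2$ be integers, let $f$ be a transcendental meromorphic function in the plane, and let
$$
F = (f^{(k)} + c)^n + Q[f],
$$
where $c$ is small and $Q$ is a differential polynomial of degree at most $n-1$ with small coefficients. Assume that one of the following holds:\\
(i) $\Nb(r,f) = S(r,f)$;\\
(ii) every term of $Q$ has weight at most $(n-1)(k+1)-2$.\\
Then $F \not\equiv 0$. If $\Nb(r,1/F) = S(r,f)$ then $F = (f^{(k)} + \alpha)^n$, where $\alpha$ is meromorphic in the plane and
$\liminf_{r \to \infty} T(r,\alpha)/T(r,f) = 0$.
\end{thm}
The classical theorem \cite{Cl,Hay64,MS,Tu} has leading term $f^n$. It cannot simply be applied to $f^{(k)}$, because $Q[f]$ may involve
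primitives of $f^{(k)}$, and these can be much larger than $f^{(k)}$ on parts of a circle. The theorem of Hayman and Miles \cite{HM} compares
$T(r,f)$ with $T(r,f^{(k)})$, but only up to a constant factor. The main step here is a substitute for Clunie's lemma (Lemma \ref{clunie}), which
also yields the next result.

\begin{thm}\label{thm4}
Let $f$ be a transcendental meromorphic function in the plane with $\Nb(r,f) = S(r,f)$, and let $H$ be a differential polynomial with small
coefficients and a dominant term. Then $H[f] \not\equiv 0$.
\end{thm}
For entire $f$ and polynomial coefficients this is a theorem of Wittich \cite{Wi}. Theorem \ref{thm4} shows in particular that no transcendental meromorphic $f$ satisfies
$(f^{(k)})^n = a_0 + \ldots + a_{n-1} f^{n-1}$ with small $a_j$, since every pole of $f$ would be a pole of some $a_j$. For $k=1$ this was conjectured by Gackstatter and Laine
\cite{GL} and proved by He and Laine \cite{HL}.

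\section{Lemmas needed for Theorems \ref{thm3} and \ref{thm4}}\label{lemmas}

Write $B(\zeta_0, \rho)$ for the open disc of centre $\zeta_0$ and radius $\rho$, and $\zeta = \xi + i \eta$. Let $\D$ be the class of real functions
$u \in L^1_{\rm loc}(\C)$ whose distributional Laplacian is locally a finite signed measure. These are the differences of subharmonic functions, and they
belong to $W^{1,1}_{\rm loc}$. The use of such functions as limits of $\log |f|$ follows Eremenko and Sodin \cite{ES}; for arguments related to the first lemma see
also \cite{BE,Er}.

\begin{lem}\label{compact}
Let $M_\nu \to +\infty$ and let $\phi_\nu \not\equiv 0$ be meromorphic in the plane. Assume that, for each $\rho > 0$, the integral of $|\log |\phi_\nu||$
over $B(0,\rho)$ and the number of zeros and poles of $\phi_\nu$ in $B(0,\rho)$, counting multiplicities, are $O(M_\nu)$. Then there exists $u \in \D$ such that, along a subsequence,
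$M_\nu^{-1} \log |\phi_\nu| \to u$ in $L^1_{\rm loc}$ and almost everywhere, and
\begin{equation}\label{grad}
\frac{\phi_\nu^{(j)}}{M_\nu^j \phi_\nu} \to \left( \frac{\partial u}{\partial \xi} - i \frac{\partial u}{\partial \eta} \right)^j
\quad \hbox{almost everywhere, for each } j \in \N .
\end{equation}
If the number of poles in each disc is $o(M_\nu)$ then $u$ is subharmonic, and if this also holds for the zeros then $u$ is harmonic.
\end{lem}
\textit{Proof.} On $B(0,\rho)$ write
$$
M_\nu^{-1} \log |\phi_\nu(\zeta)| = \int \log |\zeta - w| \, d\mu_\nu(w) + H_\nu(\zeta),
$$
where $M_\nu \mu_\nu$ is the divisor of $\phi_\nu$ in that disc. The $\mu_\nu$ have bounded total variation, and the $H_\nu$ are harmonic and bounded in $L^1$.
It may be assumed that the $\mu_\nu$ converge weakly on the closed disc and the $H_\nu$ converge locally uniformly. As elements of $L^1(B(0,\rho))$, the functions
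$\log |\zeta - w|$ and $1/(\zeta - w)$ depend continuously on $w$. Hence $M_\nu^{-1} \log |\phi_\nu|$ converges in $W^{1,1}$ on smaller discs, and a diagonal argument
gives $u$. The last sentence of the lemma follows on taking Laplacians.

Convergence of the gradients means that $L_\nu = \phi_\nu'/(M_\nu \phi_\nu)$ tends to $\partial u/\partial \xi - i \, \partial u/\partial \eta$ in $L^1_{\rm loc}$.
For $m \geq 1$, on compact subsets of $B(0,\rho)$,
$$
M_\nu^{-m} |L_\nu^{(m)}(\zeta)| \leq m! \, M_\nu^{-m-1} \sum_w |\zeta - w|^{-m-1} + O(M_\nu^{-m}),
$$
the sum having $O(M_\nu)$ terms. Raise the first expression on the right to the power $3/(2m+2) < 1$ and integrate over $B(0,\rho)$. The result is $O(M_\nu^{-1/2})$, and so
$M_\nu^{-m} L_\nu^{(m)} \to 0$ locally in measure. By induction on $j$, the left side of (\ref{grad}) is $L_\nu^j$ plus a fixed polynomial in $L_\nu$ and the
$M_\nu^{-m} L_\nu^{(m)}$, each term of which contains a factor with $m \geq 1$. This proves (\ref{grad}) for a further subsequence.
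\done

\begin{lem}\label{liouville}
Let $u \in \D$ and let $v \geq 0$ be subharmonic in the plane. Assume that $v \leq d u^+$ almost everywhere, for some constant $d$, and that
$\nabla u = 0$ almost everywhere on $\{ v > 0 \}$. Then $v$ is constant.
\end{lem}
\textit{Proof.} Let $u_\varepsilon$ be a standard mollification of $u$, and let $\chi \geq 0$ be smooth with compact support. Integration by parts gives
$$
\int \chi \, \frac{|\nabla u_\varepsilon|^2}{1 + u_\varepsilon^2} = - \int \arctan (u_\varepsilon) \,
( \chi \Delta u_\varepsilon + \nabla \chi \cdot \nabla u_\varepsilon ) ,
$$
and the right side is bounded as $\varepsilon \to 0$. By Fatou's lemma, $|\nabla u|^2/(1+u^2)$ is locally integrable. Hence the bounded function
$\psi = (1+u^2)^{-1/2}$ belongs to $W^{1,2}_{\rm loc}$. Since $v$ is locally bounded, the same estimate applied to $v$ shows that $v \in W^{1,2}_{\rm loc}$.

Now $\nabla \psi = 0$ almost everywhere on $\{v > 0\}$, while $\nabla v = 0$ almost everywhere on $\{v = 0\}$. Therefore
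$\nabla (\psi v) = \psi \nabla v$ and $\nabla \psi \cdot \nabla v = 0$, so that
$$
\int \nabla (\psi v) \cdot \nabla \chi = \int \nabla v \cdot \nabla (\psi \chi) \leq 0 .
$$
The inequality holds because $v$ is subharmonic and $\psi \chi$ is a limit in $W^{1,2}$ of non-negative test functions with supports in a fixed compact set.
Thus $\psi v$ agrees almost everywhere with a subharmonic function in the plane. This function is at most $d$, and so is constant.
If the constant is $0$ then $v = 0$. Otherwise $v > 0$ almost everywhere, so that $u$ and $\psi$ are constant, and so is $v$.
\done

The next lemma is standard in differential algebra (compare \cite{Ro}).

\begin{lem}\label{algebra}
Let $\F$ be a field of functions meromorphic in the plane, containing $\C$ and closed under differentiation, and let $w$ be meromorphic with $w' \in \F$.\\
(a) If $w$ is algebraic over $\F$ then $w \in \F$.\\
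(b) If $0 \not\equiv y \in \F(w)$ and $y'/y \in \F$ then $y \in \F$.
\end{lem}
\textit{Proof.} In (a), differentiate the minimal equation $w^m + b_1 w^{m-1} + \ldots = 0$. This gives an equation of lower degree, so the coefficient
$mw' + b_1'$ of $w^{m-1}$ vanishes and $mw + b_1$ is constant. In (b) it may therefore be assumed that $w$ is transcendental over $\F$. Write $y = b \, p(w)/q(w)$, with $b \in \F$ and
$p, q$ monic. Differentiation lowers the degree of a monic polynomial in $w$, and so the logarithmic derivative of $p(w)/q(w)$ is a proper rational function of $w$.
Since it lies in $\F$ it is zero, and $y/b$ is constant.
\done

\section{Growth scales and limit functions}\label{scales}

In this section and the next, $f$ is a transcendental meromorphic function in the plane, and $\sigma(r)$ is non-negative and non-decreasing for $r \geq 1$, with $\sigma(r) = S(r,f)$.
No restriction is placed on the order of $f$.

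\begin{lem}\label{radii}
There exist $x_\nu \to +\infty$ and $\delta_\nu > 0$ with the following properties. Set $r_\nu(s) = \exp (x_\nu + s \delta_\nu)$ and $t_\nu = T(r_\nu(0), f)$. Then for each
fixed $s \geq 1$ and all large $\nu$,
\begin{equation}\label{r1}
(1+s) t_\nu \leq T(r_\nu(s), f) \leq 2^{2s+1} t_\nu ,
\end{equation}
and
\begin{equation}\label{r2}
\sigma (r_\nu(s)) + \log r_\nu(s) + |\log \delta_\nu| = o(t_\nu) \quad \hbox{as } \nu \to \infty .
\end{equation}
\end{lem}
\textit{Proof.} The function $t(x) = T(e^x, f)$ is convex, and $\sigma(e^x) + x = o(t(x))$ as $x \to +\infty$ outside a set $E_0$ of finite measure.
For large $j$ define $y_j$ by $t(y_j) = 2^j$, and set $d_j = y_{j+1} - y_j$. Then $\sum d_j = \infty$, and convexity gives $d_{j+1} \leq 2 d_j$.

Fix $\nu \in \N$. For large $l$ let $\mu_l$ be the least $d_j$ with $l \nu \leq j < (l+1) \nu$, attained at $j = j_l$. Every $d_j$ with
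$(l+1) \nu \leq j < (l+2) \nu$ is at most $4^\nu \mu_l$, and so $\sum \mu_l = \infty$. Call $l$ good if $\mu_{l+1} \geq \mu_l/2$. Then
$\mu_{l+1} \leq 4^\nu \mu_l$ for good $l$, and $\mu_{l+1} \leq \mu_l/2$ for the others. Summing these inequalities shows that the sum of the $\mu_l$ over good $l$ is infinite.
This remains true when those $l$ with $\mu_l < l^{-2}$ are discarded.

If $l$ is good and $j = j_l$ then
\begin{equation}\label{r3}
d_{j+m} \geq d_j/2 \quad \hbox{for} \quad 0 \leq m \leq \nu .
\end{equation}
The intervals $(y_{j+\nu}, y_{j+\nu+1})$ belonging to the retained $l$ are thus pairwise disjoint and of infinite total length. Hence there are arbitrarily large good $l$, with
$\mu_l \geq l^{-2}$, for which the interval contains a point $y \notin E_0$. Since $t(y) \leq 2^{\nu+1} t(y_j)$ and $l^{-2} \leq d_j \leq y$, such an $l$ may be chosen with
$$
y_j \geq \nu, \quad \sigma(e^y) + y + |\log d_j| \leq t(y_j)/\nu .
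$$
Set $x_\nu = y_j$ and $\delta_\nu = d_j$. For $1 \leq s \leq \nu/2$ let $m$ be the least integer with $m \geq 2s$. Then
$x_\nu + s \delta_\nu \leq y_{j+m} \leq y$ by (\ref{r3}), which gives (\ref{r2}) and the upper bound in (\ref{r1}). The lower bound follows from convexity, because
$t(x_\nu + \delta_\nu) = 2 t_\nu$.
\done

\begin{defn}\label{def1}
Fix sequences as in Lemma \ref{radii}. A non-decreasing function $\tau(r)$ will be called negligible if
$$
\sup_{s \geq 1} \; \limsup_{\nu \to \infty} \frac{\tau (r_\nu(s))}{t_\nu} < \infty .
$$
Let $\K$ be the set of meromorphic functions $b$ in the plane such that $T(r,b)$ is negligible. Let $\LL$ be the set of those with $T(r_\nu(s), b) = O(t_\nu)$ for each fixed $s \geq 1$.
\end{defn}
By Lemma \ref{radii}, the functions $\sigma(r)$ and $\log r$ are negligible, and $f \in \LL \setminus \K$. Moreover, (\ref{r1}) gives
\begin{equation}\label{liminf}
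\liminf_{r \to \infty} \frac{T(r,b)}{T(r,f)} = 0 \quad \hbox{for} \quad b \in \K .
\end{equation}

\begin{lem}\label{fields}
The sets $\K \subseteq \LL$ are fields, contain $\C(z)$ and are closed under differentiation. A meromorphic function which is algebraic over $\K$ lies in $\K$.
If $0 \not\equiv b \in \LL$ and $\Nb(r,b) + \Nb(r,1/b)$ is negligible, then $b'/b \in \K$.
\end{lem}
\textit{Proof.} For $1 \leq r < R$, the lemma of the logarithmic derivative \cite[Chapter 2]{Hay64} gives
$$
m(r, b'/b) = O \left( 1 + \log^+ T(R,b) + \log R + \log^+ \frac{1}{R-r} \right) .
$$
Take $r = r_\nu(s)$ and $R = r_\nu(s+1)$, so that $R - r \geq \delta_\nu$. Then (\ref{r2}) yields $m(r_\nu(s), b'/b) = o(t_\nu)$ for $0 \not\equiv b \in \LL$.
All the assertions follow from this, the first fundamental theorem, and the fact that a root $w$ of a monic polynomial with coefficients $b_j$ has
$T(r,w) \leq \sum T(r,b_j) + O(1)$.
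\done

\begin{lem}\label{limits}
Let $\F$ be a countable subfield of $\LL$, closed under differentiation. Let $A \in \F \setminus \K$ be such that $N(r,A)$ is negligible. Then there exist functions
$u_b \in \D$, for $b \in \F \setminus \{0\}$, such that with $u_0 = -\infty$ the following hold, almost everywhere in the plane:\\
(a) $u_{bc} = u_b + u_c$, while $u_{b+c} \leq \max \{ u_b, u_c \}$, with equality where $u_b \neq u_c$;\\
(b) for $b \not\equiv 0$ and $j \in \N$ the inequality $u_{b^{(j)}} \leq u_b$ holds, with equality where $\nabla u_b \neq 0$;\\
(c) $u_b$ is constant if $b \in \K$;\\
(d) $u_A$ is subharmonic and not constant.
\end{lem}
\textit{Proof.} For $0 \leq \theta \leq 2\pi$ set
$$
b_{\nu,\theta}(\zeta) = b ( \exp (x_\nu + i \theta + \delta_\nu \zeta) ) .
$$
All means below are taken with respect to $d\theta/2\pi$. Fix $b \in \F \setminus \{0\}$ and $\rho \in \N$. The sum $m(r,b) + m(r,1/b)$ is at most $2T(r_\nu(\rho), b) + O(1)$ for
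$1 \leq r \leq r_\nu(\rho)$, and is $O(1 + \rho \delta_\nu)$ for $r_\nu(-\rho) \leq r \leq 1$. By Fubini's theorem and (\ref{r2}), the integral of $|\log |b_{\nu,\theta}||$ over $B(0,\rho)$
has mean $O(t_\nu)$.

Next, a given $z_0$ has no preimages in $B(0,\rho)$ under $\zeta \mapsto \exp (x_\nu + i \theta + \delta_\nu \zeta)$ unless $|z_0| < r_\nu(\rho)$, and the mean number of such preimages is at most
$\rho \delta_\nu/\pi$. So for every $s \geq 1$ the mean number of poles of $b_{\nu,\theta}$ in $B(0,\rho)$ is at most
$$
\frac{\rho \delta_\nu}{\pi} \, n(r_\nu(\rho), b) \leq \frac{\rho}{\pi s} \, N(r_\nu(\rho + s), b) .
$$
This is $O(t_\nu)$, and since $s$ is arbitrary it is $o(t_\nu)$ if $N(r,b)$ is negligible. The zeros are treated by considering $1/b$.

List all these integrals and counting numbers, for all $b$ and $\rho$, as $Y_{\nu,m}(\theta)$, $m \in \N$. Whenever one of the counting numbers has mean $o(t_\nu)$, first divide it by
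positive numbers $\varepsilon_{\nu,m}$, tending to $0$ as $\nu \to \infty$, so chosen that the mean is still $O(t_\nu)$. Choose $c_m > 0$ such that $c_m Y_{\nu,m}$ has mean at most
$2^{-m} t_\nu$ for every $\nu$. Then $W_\nu = \sum_m c_m Y_{\nu,m}$ has mean at most $t_\nu$.

Since $A \in \LL \setminus \K$ and $N(r,A)$ is negligible, there exists $s_0 \geq 1$ such that
$$
T(r_\nu(s_0), A) - N(r_\nu(s_0+3), A) - T(r_\nu(3), A) \geq t_\nu
$$
for infinitely many $\nu$; only these will be used. The left side is a lower bound for $m(r_\nu(\xi + s_0), A) - m(r_\nu(\xi), A)$ when $1 \leq \xi \leq 3$. Hence
$$
X_\nu(\theta) = \int_{B(2,1)} \left| \log^+ |A_{\nu,\theta}(\zeta + s_0)| - \log^+ |A_{\nu,\theta}(\zeta)| \right| \, d\xi \, d\eta
$$
has mean at least $\pi t_\nu$, and there exists $\theta_\nu$ with
$$
M_\nu = X_\nu(\theta_\nu) \geq W_\nu(\theta_\nu) + t_\nu .
$$
In particular $Y_{\nu,m}(\theta_\nu) \leq M_\nu/c_m$ for every $m$.

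Lemma \ref{compact} now applies to $\phi_\nu = b_{\nu,\theta_\nu}$, for each $b \in \F \setminus \{0\}$. Pass to a diagonal subsequence, and let $u_b$ be the limit.
Property (a) is immediate. The function $u_A$ is subharmonic, since the number of poles of $A_{\nu,\theta_\nu}$ in each disc is $o(M_\nu)$. It is not constant, since the choice of $M_\nu$ gives
$$
\int_{B(2,1)} | u_A^+(\zeta + s_0) - u_A^+(\zeta) | \, d\xi \, d\eta = 1 .
$$
This proves (d). To prove (b), write $z = \exp (x_\nu + i \theta_\nu + \delta_\nu \zeta)$, so that
$$
(\delta_\nu z)^j b^{(j)}(z) = \prod_{m=0}^{j-1} \left( \frac{d}{d\zeta} - m \delta_\nu \right) \phi_\nu(\zeta) .
$$
By (\ref{r2}) and the inequality $M_\nu \geq t_\nu$, both $\delta_\nu$ and $\log |\delta_\nu z/M_\nu|$ are $o(M_\nu)$ for fixed $\zeta$. Thus (\ref{grad}) shows that, almost everywhere,
$|\delta_\nu z/M_\nu|^j \, |b^{(j)}(z)/b(z)| \to |\nabla u_b(\zeta)|^j$, and (b) follows on taking logarithms.

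Finally, let $b \in \F \cap \K$ be non-constant. Then $u_b$ and $u_{b+1}$ are harmonic. If $u_b$ is not constant then it is positive on some open set. On this set $u_{b+1} = u_b$ by (a), and
so the two functions coincide in the plane. But then $0 = u_1 \leq \max \{u_b, u_{b+1}\} = u_b$, which contradicts Liouville's theorem and proves (c).
\done

\section{Proof of Theorem \ref{thm4}}\label{proof4}

The following lemma takes the place of Clunie's lemma \cite{Cl}, in which $H[f]$ is a power of $f$.

\begin{lem}\label{clunie}
Let $h = F'/F$, where $0 \not\equiv F \in \LL$. Let $H$, $U$, $V$ be differential polynomials such that $H$ has coefficients in $\K$ and a dominant term of degree $m \geq 1$,
while $U$ and $V$ have coefficients in $\K[h]$, and $V$ has degree at most $m$. Assume that
$$
H[f] \, U[f] = V[f] ,
$$
and that $N(r, U[f])$ is negligible. Then $U[f] \in \K$.
\end{lem}
\textit{Proof.} Suppose that $A = U[f]$ is not in $\K$. Apply Lemma \ref{limits}, with $\F$ the smallest field closed under differentiation which contains $f$, $F$ and the finitely many
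elements of $\K$ occurring in the coefficients. Write $u = u_f$. All the relations below hold almost everywhere.

Parts (a) and (b) of Lemma \ref{limits} give $u_h \leq 0$. Hence, by (c), there is a constant $\lambda \geq 0$ such that $|u_b| \leq \lambda$ for the coefficients $b$ of $H$, and
$u_b \leq \lambda$ for those of $U$ and $V$. If $d$ is the degree of $U$, it follows that
\begin{equation}\label{c1}
u_A \leq \lambda + d u^+ , \quad u_{V[f]} \leq \lambda + m u^+ .
\end{equation}
Consider the set where $u > 2 \lambda$ and $\nabla u \neq 0$. On this set $u_{f^{(j)}} = u$ for every $j$. The limit function of the dominant term of $H[f]$ is therefore at least $mu - \lambda$,
while those of the other terms are at most $(m-1)u + \lambda < mu - \lambda$. Thus $u_{H[f]} \geq mu - \lambda$ on this set, and $u_A \leq 2 \lambda$ there by (\ref{c1}).
On the set where $u \leq 2\lambda$, the first estimate of (\ref{c1}) gives $u_A \leq (2d+1) \lambda$.

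Consequently the subharmonic function $v = (u_A - (2d+2) \lambda)^+$ satisfies $v \leq d u^+$, and $\nabla u = 0$ on $\{v > 0\}$. By Lemma \ref{liouville}, $v$ is constant.
So $u_A$ is bounded above in the plane, contrary to part (d) of Lemma \ref{limits}.
\done

\begin{lem}\label{wittich}
If $\Nb(r,f)$ is negligible, and $H$ has coefficients in $\K$ and a dominant term, then $H[f] \not\equiv 0$. Furthermore, whatever the frequency of poles of $f$, each derivative
$f^{(k)}$ is transcendental over $\K$.
\end{lem}
\textit{Proof.} Suppose that $H[f] \equiv 0$, so that $H$ has degree $m \geq 1$. Let $z_0$ be a pole of $f$ of multiplicity $p$, and let $e$ be the sum of the multiplicities of the zeros and poles
of the coefficients at $z_0$. Comparing the dominant term with the others gives $mp - e \leq (m-1)p + e + C_0$, where $C_0$ is the greatest weight of a term. Thus $p \leq 2e + C_0$, and
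$N(r,f)$ is negligible. Lemma \ref{clunie}, with $F = 1$, $U[f] = f$ and $V = 0$, now gives $f \in \K$, which is false.

If $f^{(k)}$ is algebraic over $\K$ then $b = f^{(k)} \in \K$ by Lemma \ref{fields}, and $\Nb(r,f)$ is negligible. This contradicts the first part, with $H[w] = w^{(k)} - b$.
\done

Theorem \ref{thm4} follows on taking $\sigma(r)$ to be the sum of $\Nb(r,f)$ and the characteristics of the coefficients of $H$.

\section{Proof of Theorem \ref{thm3}}\label{proof3}

Write $G = f^{(k)} + c$ and $q = Q[f]$. For $z_0 \in \C$ let $e(z_0)$ be the sum of the multiplicities of the poles at $z_0$ of $c$ and the coefficients of $Q$.
Call a pole $z_0$ of $f$ ordinary if $e(z_0) = 0$. At an ordinary pole of multiplicity $p$, a term of $q$ of degree $m$ and weight $\Gamma$ has a pole of multiplicity at most
$m(p-1) + \Gamma$. Hence in case (ii), as $z$ tends to such a pole $z_0$,
\begin{equation}\label{ordinary}
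q(z) = O \left( |z - z_0|^{2 - (n-1)(p+k)} \right) , \quad \frac{F(z)}{G(z)^n} \to 1 .
\end{equation}
If $F \equiv 0$ then in case (ii) there are no ordinary poles. So $\Nb(r,f) = S(r,f)$ in both cases, and this contradicts Theorem \ref{thm4}.

Assume now that $\Nb(r,1/F) = S(r,f)$. Let $\sigma(r)$ be the sum of $\Nb(r,1/F)$, the characteristics of $c$ and the coefficients of $Q$, and, in case (i), $\Nb(r,f)$.
Define $\K$ and $\LL$ as in Section \ref{scales}. Then $F \in \LL$, and $G$ is transcendental over $\K$ by Lemma \ref{wittich}. As in the classical argument, set
\begin{equation}\label{Adef}
h = \frac{F'}{F} , \quad A = nG' - hG , \quad \hbox{so that} \quad G^{n-1} A = hq - q' .
\end{equation}

\begin{lem}\label{Asmall}
The function $A$ lies in $\K$. If $A \not\equiv 0$ then $\Nb(r,f)$ is negligible and $h \in \K$.
\end{lem}
\textit{Proof.} Let $z_0 \in \C$ and $e = e(z_0)$. If $G$ is regular at $z_0$, or has a pole there of multiplicity at most $e$, then any pole of $A$ at $z_0$ has multiplicity at most $e+1$.
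Otherwise $f$ has a pole at $z_0$, of multiplicity $p$ say, and that of $G$ has multiplicity $p+k$. Any pole of $q$ at $z_0$ then has multiplicity at most $(n-1)p + e + C_0$, where $C_0$ is the greatest weight
in $Q$. By the last equation of (\ref{Adef}), any pole of $A$ at $z_0$ has multiplicity at most $e + C_0 + 1$.

Poles of $A$ can occur only at zeros of $F$, at poles of $f$, and at points with $e > 0$. In case (ii), moreover, (\ref{ordinary}) and (\ref{Adef}) show that $A$ vanishes at every
ordinary pole. Thus $N(r,A) = O(\sigma(r))$ in both cases, and Lemma \ref{clunie}, with $H[f] = G^{n-1}$, gives $A \in \K$.

If $A \not\equiv 0$ then $N(r,1/A)$ is negligible. Hence so is $\Nb(r,f)$, by the previous paragraph in case (ii) and by hypothesis in case (i). It follows that $\Nb(r,F)$ is negligible, and $h \in \K$ by Lemma \ref{fields}.
\done

\begin{lem}\label{power}
There exist $\alpha_0 \in \K$ and a constant $C \neq 0$ with $F = C(G + \alpha_0)^n$. If $A \equiv 0$ then $\alpha_0$ may be taken to be $0$.
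\end{lem}
\textit{Proof.} The case $A \equiv 0$ is clear from (\ref{Adef}). Otherwise $h \in \K$ and $G' = (hG + A)/n$, so that $\K(G)$ is closed under differentiation. The function $F$ lies in the field obtained from
$\K(G)$ by adjoining $f^{(k-1)}, \ldots, f$ in turn, and $F'/F \in \K$. Applying Lemma \ref{algebra}(b) $k$ times gives $F \in \K(G)$. On the other hand $F \notin \K$, since otherwise
$G^n + Q[f] - F \equiv 0$ contradicts Lemma \ref{wittich}.

Write $F = b \, p_1(G)/p_2(G)$, where $b \in \K$ and $p_1, p_2 \in \K[X]$ are monic and coprime. The derivative of $p_j(G)$ is $p_j^*(G)$, where $p_j^* \in \K[X]$ has degree at most that of $p_j$.
The equation $F' = hF$ becomes
$$
p_1^* p_2 - p_1 p_2^* = (h - b'/b) p_1 p_2 ,
$$
and so $p_j$ divides $p_j^*$. At least one $p_j$ has the form $X^d + b_1 X^{d-1} + \ldots$ with $d \geq 1$. Comparing coefficients of $X^d$ gives $p_j^* = (dh/n) p_j$, and the coefficients of $X^{d-1}$ then give
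$$
\frac{dA}{n} + b_1' + \frac{(d-1) h b_1}{n} = \frac{d h b_1}{n} .
$$
With $\alpha_0 = b_1/d$ this says that $(G + \alpha_0)' = (h/n)(G + \alpha_0)$, and integration proves the lemma.
\done

Suppose that $C \neq 1$. Then $\Nb(r,f)$ is negligible: this follows from Lemma \ref{Asmall} if $A \not\equiv 0$, and from (i) or (\ref{ordinary}) if $A \equiv 0$. But
$C(G + \alpha_0)^n - G^n - Q[f]$ vanishes identically and has dominant term $(C-1)(f^{(k)})^n$, contrary to Lemma \ref{wittich}. Hence
\begin{equation}\label{Edef}
F = E^n , \quad E = f^{(k)} + \alpha , \quad \alpha = c + \alpha_0 \in \K ,
\end{equation}
and Theorem \ref{thm3} follows from (\ref{liminf}).
\done

The proof also shows that $A \equiv 0$ implies $q \equiv 0$. Thus, by Lemmas \ref{fields} and \ref{Asmall},
\begin{equation}\label{hsmall}
h \in \K \quad \hbox{if $Q[f] \not\equiv 0$ or $f$ is entire.}
\end{equation}

\section{Completion of the proofs of Theorems \ref{thm1} and \ref{thm2}}\label{completion}

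In the next two lemmas assume that $k \geq 1$, that (\ref{Edef}) holds and that $h \in \K$. Then $E' = hE/n$, and $E$ is transcendental over $\K$.

\begin{lem}\label{linear}
If $f$ is algebraic over $\K(E)$ then there exist $\beta, \gamma \in \K$ with
$$
f = \beta E + \gamma , \quad (\beta E)^{(k)} = E , \quad \gamma^{(k)} = - \alpha .
$$
\end{lem}
\textit{Proof.} The field $\K(E)$ is closed under differentiation and contains $f^{(k)}$, and all derivatives of $f$ are algebraic over it. Repeated use of Lemma \ref{algebra}(a) gives
$f \in \K(E)$. Expand this rational function of $E$ as a formal series $\sum_{j \leq J} b_j E^j$, with $b_j \in \K$. Differentiation acts term by term and maps each set $\K E^j$ into itself.
Since $f^{(k)} = E - \alpha$, it follows that $(b_1 E)^{(k)} = E$, that $b_0^{(k)} = -\alpha$, and that $(b_j E^j)^{(k)} = 0$ for all other $j$. In the last case $b_j E^j$ is a polynomial in $z$. It therefore lies in
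$\K$, which forces $b_j = 0$.
\done

\begin{lem}\label{expo}
If $F = P(f, f^{(k)})$, with $P$ as in Theorem \ref{thm2}, then (\ref{except}) holds.
\end{lem}
\textit{Proof.} The polynomial $P(X, E - \alpha) - E^n$ in $X$ has $f$ as a root. It is not the zero polynomial, because $P(X,Y) \neq (Y + \alpha)^n$ and $E$ is transcendental over $\K$.
Thus Lemma \ref{linear} applies, and gives an identity
\begin{equation}\label{line}
P(\beta X + \gamma, X - \alpha) = X^n
\end{equation}
in $\K[X]$. Setting $X = 0$ yields $P(\gamma, \gamma^{(k)}) \equiv 0$. At a pole of $\gamma$ the term $(\gamma^{(k)})^n$ could not be cancelled, and so $\gamma$ is entire. By Theorem \ref{thm4}, applied to $\gamma$,
it is a polynomial.

Let $P_1$ and $P_2$ be the partial derivatives of $P$, evaluated at $(\beta X + \gamma, X - \alpha)$. Differentiating (\ref{line}) with respect to $z$ and $X$ gives
$(\beta' X + \gamma') P_1 = \alpha' P_2$ and $\beta P_1 + P_2 = nX^{n-1}$, from which
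\begin{equation}\label{tangent}
(\beta' X + \gamma' + \alpha' \beta) P_1 = n \alpha' X^{n-1} .
\end{equation}
Suppose that $\alpha' \not\equiv 0$. Since $P_1$ has degree at most $n-2$ in $X$, the first factor in (\ref{tangent}) is a multiple of $X$. Hence $1/\beta = \gamma^{(k+1)}/\gamma'$ is a rational function which is
$O(|z|^{-k})$ at infinity. The equation $y^{(k)} = y/\beta$ then has at worst a regular singular point at infinity, so its meromorphic solution $y = \beta E$ is rational. So is $f = y + \gamma$, a contradiction.

Therefore $\alpha$ is constant. If $\beta$ and $\gamma$ are not both constant then $P_1 \equiv 0$ by (\ref{tangent}), and the mapping $(z,X) \mapsto (\beta X + \gamma, X - \alpha)$ has Jacobian
$\beta' X + \gamma' \not\equiv 0$. It follows that $P$ does not depend on its first variable, and (\ref{line}) gives $P = (Y + \alpha)^n$, which was excluded. So $\beta$ and $\gamma$ are constant, and $\alpha = -\gamma^{(k)} = 0$.

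Now $y = \beta E$ is a linear combination of the functions $e^{\lambda z}$ with $\lambda^k = 1/\beta$, and $T(r,f) = O(r)$. Each exponential which occurs is a linear combination of $y, \ldots, y^{(k-1)}$, and so lies in $\K y$.
If two of them occurred, their quotient would lie in $\K$. Then $r$ would be negligible, and so would $T(r,f)$, which is false. Thus $y = Ce^{\lambda z}$, and (\ref{except}) follows from (\ref{line}).
\done

\noindent
\textit{Proof of Theorem \ref{thm2}.} If (\ref{except}) holds then $F$ has no zeros. For the remaining assertions write $P(X,Y) = (Y+c)^n + Q(X,Y)$, with $c \in \C$ chosen so that $Q$ has no term in $Y^{n-1}$.
Then $Q$ is a non-zero polynomial, and each of its terms $X^l Y^m$ has $l + m \leq n-1$ and $m \leq n-2$. The corresponding weight is
$$
l + (k+1)m \leq (n-1)(k+1) - k \leq (n-1)(k+1) - 2 .
$$
Hence Theorem \ref{thm3} applies and $F \not\equiv 0$. Assume that $\Nb(r,1/F) = S(r,f)$. By (\ref{hsmall}) and Lemma \ref{expo}, it suffices to rule out the case where $f$ has a pole and $Q(f, f^{(k)}) \equiv 0$.

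By a theorem of Eremenko, Liao and Ng \cite{ELN}, a transcendental meromorphic solution of such an equation which has a pole is either elliptic or a rational function of some $e^{\lambda z}$.
So $f$ has finite order and infinitely many poles. Langley \cite{La03} (see also \cite[Theorem 1.1]{La14}) proved that if a meromorphic function of finite order has infinitely many poles, then its $k$th derivative has infinitely
many zeros for each $k \geq 2$. Applied to $f + cz^k/k!$, this shows that $F = (f^{(k)} + c)^n$ has a zero. By periodicity, $\Nb(r,1/F)$ and $T(r,f)$ are then both comparable to $r^2$, or both comparable to $r$. This is the required contradiction.
\done

\noindent
\textit{Proof of Theorem \ref{thm1}.} Set $F = \Psi/a = (f^{(k)})^n + Q[f]$, where $Q[f] = (f-b)/a \not\equiv 0$. Condition (ii) of Theorem \ref{thm3} holds unless $n=2$ and $k=1$, and in that case $\Psi \equiv 0$ would
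make $f$ a polynomial. Thus $\Psi \not\equiv 0$. Suppose that $\Nb(r,1/\Psi) = S(r,f)$, so that $\Nb(r,1/F) = S(r,f)$.

It will first be shown that condition (i) holds when $n=2$ and $k=1$. Here $a$ and $b$ are constant, and it may be assumed that $f$ has a pole, so that $h = \Psi'/\Psi \not\equiv 0$.
Since $\Psi' = f'(1 + 2af'')$, every zero of $f'$ is a zero of $\Psi$ or of $h$. Hence
$$
\Nb(r,1/f') \leq T(r,h) + S(r,f) \leq \Nb(r,f) + S(r,f) .
$$
The function $w = -a(f')^2/(f-b)$ is not constant, because $f$ is transcendental. Its zeros are zeros of $f'$, its $1$-points are zeros of $\Psi$, and it has a pole of multiplicity at least $3$ at each pole of $f$.
The second fundamental theorem gives
$$
2 \Nb(r,f) \leq N(r,w) - \Nb(r,w) \leq \Nb(r,1/f') + S(r,f) ,
$$
and so $\Nb(r,f) = S(r,f)$, as asserted.

In all cases, therefore, (\ref{Edef}) holds, and $h \in \K$ by (\ref{hsmall}). It follows that
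$$
f = b + a ( E^n - (E - \alpha)^n ) .
$$
Here $\alpha \not\equiv 0$, since $f \notin \K$, and so $f$ is a polynomial of degree $n-1$ in $E$ over $\K$. Lemma \ref{linear} forces $n=2$. Then $a$ and $b$ are constant, and Lemma \ref{expo} applies with
$P = Y^2 + (X-b)/a$. But this $P$ does not satisfy the identity in (\ref{except}) for any $\gamma$ and $\lambda$, and the proof is complete.
\done

\noindent
\textit{Remark.} In Theorems \ref{thm1} and \ref{thm3} the derivative $f^{(k)}$ cannot be replaced by an arbitrary linear differential polynomial with constant coefficients, since $f(z) = e^z - e^{2z}$ gives $f + (f' - 2f)^2 = e^z$.
The proof of Theorem \ref{thm3} controls $T(r,\alpha)$ only on the scales chosen in Lemma \ref{radii}. This suffices for Theorems \ref{thm1} and \ref{thm2}, but it does not show that $T(r,\alpha) = S(r,f)$ for general $Q$.

\end{document}
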